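\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\A}{{\cal A}}
\newcommand{\hA}{\hat{\cal A}}
\newcommand{\bA}{\bar{\cal A}}
\newcommand{\D}{{\cal D}}
\newcommand{\G}{{\cal G}}
\newcommand{\J}{{\cal J}}
\newcommand{\M}{{\cal M}}
\newcommand{\T}{{\cal T}}
\newcommand{\dC}{\delta^{\rm C}}
\newcommand{\dQ}{\delta^{\rm Q}}
\newcommand{\ep}{\epsilon}
\newcommand{\cd}{\!\cdot\!}
\newcommand{\dd}{{\rm d}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{Conformal Symmetry and an All-Order Gauge\\ in the Matrix Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a background gauge in which the quantum special conformal
transformation (SCT) of the Matrix model equals the isometry of the
near-horizon D-particle geometry to all orders in the loop and derivative
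expansions. The gauge of Hata and Moriyama achieves this at one loop and
first order in derivatives. We extend the exact Ward identity to
D$p$-branes with $p\le3$, including ${\cal N}=4$ Yang-Mills theory, by
showing that local field redefinitions can be produced by changes of gauge.
We also compute the SCT at two loops in the Hata-Moriyama gauge. The
correction does not vanish, even for $p=3$, and it gives the leading new
term of our gauge explicitly.
\end{abstract}

\section{Introduction}

The Matrix model \cite{BFSS} reproduces the supergravity interactions of
D-particles through two loops \cite{BBPT,OY}. Symmetry is one of the few
tools that can take such a comparison to all orders. A probe D3-brane is
invariant under the isometries of anti-de Sitter (AdS) space, and their
special conformal transformation (SCT) contains a field dependent term which
relates different orders of the Born-Infeld action \cite{Malda}. Jevicki,
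Kazama and Yoneya found this term in Super-Yang-Mills theory (SYM) at one loop
\cite{JKY3}. It arises because an SCT must be followed by a gauge
transformation that restores the gauge condition \cite{FP}.

For $p\ne3$ there is an analogous symmetry under which the coupling also
transforms \cite{JY,JKY0}. In the usual background gauge the one-loop SCT then
differs from the isometry by a factor $(p-1)/2$. Hata and Moriyama (HM)
removed this factor by adding to the gauge function a term proportional to the
gradient of the coupling \cite{HM}. They expected the SCT in their gauge to be
essentially one-loop exact, and left higher loops as an open problem.

Later work has dealt mainly with $p=3$. Kuzenko and McArthur derived the exact
form of the Ward identity and the one-loop transformation of the gauge field
\cite{KM1}, and they studied the gauge dependence \cite{KM2}. In \cite{KMT} it
was argued from a non-renormalization theorem that the one-loop result is
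exact. Bellucci, Ivanov and Krivonos found a field redefinition that maps the
classical SCT to the AdS isometry \cite{BIK}. Such a redefinition was also
sketched in \cite{KM2}, where it was associated with a nonlocal gauge. To our
knowledge, every calculation of the quantum SCT has been at one loop, and no
gauge has been shown to give the isometry exactly.

In this paper we obtain three results.
\begin{enumerate}
\item For $p=0,1,2$ we give a gauge, eqs.\ (\ref{newgauge}) and (\ref{f}), in
which the quantum SCT is the isometry at every order in loops and derivatives.
At constant coupling it reduces to the usual background gauge.
\item For all $p\le3$ we give a local gauge in which the SCT has no quantum
correction at all. From it we construct a gauge in which the effective action
is exactly invariant under the isometry. This covers ${\cal N}=4$ SYM, and it
allows any position dependence of the coupling.
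\item We compute the two-loop SCT in the HM gauge at first order in
derivatives, eqs.\ (\ref{twoloop}) and (\ref{c}). It is not zero, so the SCT
is not one-loop exact in that gauge.
\end{enumerate}
All-order statements refer to formal, dimensionally regularized perturbation
theory for bosonic backgrounds on the Coulomb branch.

Section 2 sets up the exact Ward identity. Sections 3, 4 and 5 derive the
three results in the order given, and section 6 discusses what remains open.
The appendices contain the integrals and the BRST identity that we use.

\section{Quantum conformal symmetry in SYM}

Let $d=p+1$. We combine the gauge field and the scalars into
$A_M=(A_\mu,X_m)$, with $M$ taking ten values and $\partial_m=0$. We write
$X\times Y=-i[X,Y]$, $(X,Y)=\int\dd^dx\,\tr XY$ and
$D_M=\partial_M+A_M\times{}$. The Euclidean action is
\begin{equation}
S_{\rm SYM}=\int\frac{\dd^dx}{g^2(x)}\,
\tr\Bigl(\tfrac14(\partial_MA_N-\partial_NA_M+A_M\times A_N)^2
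+\mbox{fermions}\Bigr).
\end{equation}
For every $d$ it is invariant under the classical SCT \cite{JKY0}
\begin{equation}
\dC A_\mu=-L_\zeta A_\mu,\quad
\dC X_m=-(\zeta\cd\partial+2\ep\cd x)X_m,\quad
\dC g^2=-\bigl(\zeta\cd\partial+2(4-d)\ep\cd x\bigr)g^2 .
\label{classical}
\end{equation}
Here $\zeta_\mu=2\ep\cd x\,x_\mu-\ep_\mu x^2$, $L_\zeta$ is the Lie derivative,
and variations are taken at fixed $x$. The gradient
$\eta_\mu=\partial_\mu\ln g^2$ varies by
$-L_\zeta\eta_\mu+2(d-4)\ep_\mu$.

We take $N$ source branes and one probe, with gauge group $SU(N_c)$ and
$N_c=N+1$:
\begin{equation}
A_M=\A_MH+a_M,\qquad \A_M=(\A_\mu,B_m),\qquad
H=\frac1{N_c}\,{\rm diag}(-1,\dots,-1,N).
\end{equation}
Put $B=(B_mB_m)^{1/2}$, $F_{MN}=\partial_M\A_N-\partial_N\A_M$ and
$(\ep F)_M=\ep_\nu F_{\nu M}$, so that $(\ep F)_m=\ep\cd\partial B_m$. The
isometry moves the world-volume point by $\zeta_\mu-\ell^2\ep_\mu$
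\cite{JKY0}. Up to a $U(1)$ gauge transformation it is therefore $\dC+\dQ$,
with
\begin{equation}
\dQ\A_M=\ell^2(\ep F)_M,\qquad \ell^2=16g^2N_cI_3,
\label{isometry}
\end{equation}
where
\begin{equation}
I_n=\int\frac{\dd^dq}{(2\pi)^d}\frac1{(q^2+B^2)^n}
=\frac{\Gamma(n-d/2)}{(4\pi)^{d/2}\Gamma(n)}\,B^{d-2n}.
\end{equation}
The quantity $\ell^2$ is the $kR_p^4/U^2$ of \cite{HM}, with $N$ replaced by
$N+1$ because $B_m$ is the relative coordinate. As in \cite{JKY0,HM}, the
coupling is set to a constant after the variation, except in section 4.

We regularize by dimensional reduction, which preserves both the BRST symmetry
and (\ref{classical}). We expand in derivatives of the background before doing
the loop integrals. All quantities are then formal series of local terms whose
coefficients are meromorphic in $d$.

Consider the family of gauge functions
\begin{equation}
G=-\hat\D_Ma_M+u_\mu a_\mu+\half g^2b,\qquad
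\hat\D_M=\partial_M+\hA_MH\times{},
\label{family}
\end{equation}
where $b$ is the auxiliary field and $\hA_M(x)$, $u_\mu(x)$ are arbitrary. The
usual background gauge has $\hA=\A$, $u=0$, and the HM gauge has $\hA=\A$,
$u=\eta$. Let $\Gamma[\A;\hA,u]$ be the one-particle irreducible (1PI)
effective action. It has two invariances.

First, (\ref{classical}) gives
$\dC(\partial\cd a)=-(\zeta\cd\partial+4\ep\cd x)\,\partial\cd a
+2(d-2)\,\ep\cd a$, and the last term can be cancelled by varying $u$. We
assign weight $0$ to the ghost and weight $d-2$ to the antighost and to $b$.
The gauge-fixed action, and hence $\Gamma$, is then invariant under
(\ref{classical}) if $\hA$ transforms like $\A$ and
\begin{equation}
\dC u_\mu=-L_\zeta u_\mu+2(d-2)\ep_\mu .
\label{idI}
\end{equation}

Second, a change of gauge is a field redefinition \cite{Nielsen,HM,KM2}. We
show in appendix B that $\Gamma$ is invariant under arbitrary $\delta\hA$ and
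$\delta u$ accompanied by
\begin{equation}
\delta\A=\M\,\delta\hA-\T\,\delta u .
\label{idII}
\end{equation}
The linear operators $\M$ and $\T$ are defined by $(\M w)H=Q[wH\times{}]$ and
$(\T w)H=Q[w]$, where
\begin{equation}
Q_M[V]=\bigl\langle a_M\times(-\hat\D\cd D)^{-1}V_Na_N\bigr\rangle_{\rm 1PI}.
\label{Q}
\end{equation}

To find their leading terms, take $\hA=\A$, $u=0$ and constant $g$, and write
$\D$ for $\hat\D$. The ghost propagator is $\Delta=(-\D^2)^{-1}$, and that of
$a_M$ is $g^2\G_{MN}$ with
\begin{equation}
\G_{MN}=\Delta\,\delta_{MN}+2\Delta\,(F_{MN}H\times{})\,\Delta+O(F^2).
\label{prop}
\end{equation}
For a test function $j_M(x)$ put $\J_M=j_MH\times{}$. At one loop,
$(j_MH,Q_M[V])=-g^2\Tr\J_M\Delta V_N\G_{NM}$. The operator $H\times{}$ has the
nonzero eigenvalues $\pm i$, each $N$ times, and $\tr H^2=N/N_c$. Hence
\begin{equation}
\M=\kappa+\cdots,\qquad\kappa=2g^2N_cI_2,\qquad
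\T w=\tfrac14\ell^2\,wF+\cdots,
\label{leading}
\end{equation}
where the omitted terms have more derivatives or more powers of $g^2$.

A background gauge is a choice of $\hA$ and $u$ as functionals of $\A$ and
$g$. Let $\A$ vary by $\dC\A+\dQ\A$ and $g^2$ by $\dC g^2$, and let
$\delta\hA$ and $\delta u$ be the induced variations. By (\ref{idI}) and
(\ref{idII}), the effective action is invariant if
\begin{equation}
\dQ\A=\M\,(\delta\hA-\dC\hA)-\T\,(\delta u-\dC u).
\label{master}
\end{equation}
This equation defines the quantum SCT. In the HM gauge
$\delta\hA-\dC\hA=\dQ\A$ and
$\delta u-\dC u=2(d-4)\ep-2(d-2)\ep=-4\ep$, so that
\begin{equation}
\dQ_{\rm HM}\A=4(1-\M)^{-1}\T\ep .
\label{HMexact}
\end{equation}
Its leading term is (\ref{isometry}), which is the result of \cite{HM}. The
factor $(1-\M)^{-1}$ accounts for the background field in the gauge function
and first matters at two loops. The need for it was pointed out in \cite{KaMu}
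for supersymmetry and in \cite{KM1} for the SCT at $p=3$.

\section{An all-order gauge}

For $p=0,1,2$ we propose the gauge function
\begin{equation}
G=-\partial_\mu a_\mu+\eta_\mu a_\mu+i\bigl[(\A_M-f_M)H,\,a_M\bigr]+\half g^2b,
\label{newgauge}
\end{equation}
with
\begin{equation}
f=f(\eta)=\frac1{2(4-d)}\,\M^{-1}
\Bigl[(1-\M)\bigl(\ell^2\,\eta F\bigr)-4\,\T\eta\Bigr].
\label{f}
\end{equation}
Here $\M$ and $\T$ are the series computed in the usual background gauge at
constant coupling, with $g^2$ replaced by $g^2(x)$ in their coefficients. The
right hand side therefore does not involve $f$. {\em In this gauge the quantum
SCT is exactly the isometry (\ref{isometry}).}

We first check that (\ref{f}) is well defined. By (\ref{leading}),
$\M=\kappa(1+{\cal E})$, where $\kappa\ne0$ and every term of ${\cal E}$
contains a derivative or a power of $g^2$. Thus
$\M^{-1}=\sum_{n\ge0}(-{\cal E})^n\kappa^{-1}$ has finitely many local terms
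at each order. The square bracket in (\ref{f}) has an overall factor $g^2$,
which cancels the $1/g^2$ in $\kappa^{-1}$. So $f$ is a local series with no
negative powers of $g^2$. The gauge function is local and linear in the
quantum fields, and $f$ enters the Feynman rules only through insertions.

Now apply (\ref{master}) with $\hA=\A-f(\eta)$ and $u=\eta$. Since $f$ is
linear in $\eta$, only the variation of $\eta$ contributes to $\delta f$ at
$\eta=0$. Hence
\begin{equation}
\delta\hA-\dC\hA=\dQ\A+2(4-d)f(\ep),\qquad \delta u-\dC u=-4\ep .
\end{equation}
At $\eta=0$ the gauge (\ref{newgauge}) is the usual background gauge, so the
operators in (\ref{master}) are the same as those in (\ref{f}). We obtain
\begin{equation}
(1-\M)\,\dQ\A=2(4-d)\M f(\ep)+4\T\ep=(1-\M)\bigl(\ell^2\,\ep F\bigr).
\end{equation}
The operator $1-\M$ is invertible as a power series in $g^2$, and
(\ref{isometry}) follows.

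Since $f$ vanishes at constant coupling, the effective actions computed in
\cite{BBPT,OY} apply in the new gauge without change. The result of \cite{HM}
says that the leading terms in the square bracket of (\ref{f}) cancel. The
first surviving term is computed in section 5.

The argument extends to several stacks of $N_i$ branes at distinct positions,
with separations $B_{ij}$. The one-loop formula for $Q$ now gives, without
derivatives,
\begin{equation}
(\M w)_i=2g^2\sum_{j\ne i}N_j\,I_2(B_{ij})\,(w_i-w_j).
\end{equation}
The quadratic form
$\sum_iN_iw_i(\M w)_i=2g^2\sum_{i<j}N_iN_jI_2(B_{ij})(w_i-w_j)^2$ is positive
definite on traceless $w$ for $d<4$, so $\M$ is again invertible. Replace
$\ell^2\eta F$ in (\ref{f}) by
$16g^2\sum_{j\ne i}N_jI_3(B_{ij})\,\eta(F_i-F_j)$. The same steps then show
that the leading many-body SCT of \cite{JKY0,HM}, without the factor
$(p-1)/2$, is exact.

\section{Field redefinitions as gauge shifts}

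The construction above relies on the variation of the coupling, which is
absent for $p=3$. We now give one that applies to all $p\le3$ and to any
$g(x)$. We shall show that {\em there is a local series $f$ such that the
effective action in the gauge (\ref{newgauge}) is invariant, to all orders,
under $\dC+\dQ$ with}
\begin{equation}
\dQ\A_\mu=\ell^2\ep_\nu F_{\nu\mu},\qquad
\dQ B_m=\ell^2\Bigl(\ep\cd\partial B_m-\frac{\ep\cd\eta}{6-d}\,B_m\Bigr).
\label{exact}
\end{equation}
At constant coupling this is (\ref{isometry}). The derivation has three steps.

\medskip\noindent{\em A gauge with no quantum correction.}
Denote the background by $\bA=(\bA_\mu,\bar B_m)$ and define
\begin{equation}
v_\mu=-\half\,\partial_\mu\ln\bar B,\qquad\mbox{so that}\qquad
\dC v_\mu=-L_\zeta v_\mu+\ep_\mu .
\label{v}
\end{equation}
Then $u_0=2(d-2)v$ transforms as in (\ref{idI}). Therefore
\begin{equation}
\bar\Gamma[\bA]=\Gamma[\bA;\bA,u_0]
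\label{Weyl}
\end{equation}
is exactly invariant under the classical SCT. We have used $\bar B$ as a Weyl
compensator, in the standard way. The argument recalled in \cite{KM2} against
local conformally covariant gauges assumes a conformally invariant vacuum. It
does not exclude this gauge, which is local but exists only for $\bar B\ne0$.

\medskip\noindent{\em A redefinition that produces the isometry.}
Let $s(y)$ be the length $\ell$ evaluated with $\bar B(y)$ and $g(y)$. Define a
point $x(y)$ and new fields $\A(x)$ by
\begin{equation}
x_\mu=y_\mu-\frac{s^2v_\mu}{1+s^2v^2},\qquad
\ell(x)=\frac{s}{1+s^2v^2},\qquad
\frac{B_m(x)}{B(x)}=\frac{\bar B_m(y)}{\bar B(y)},
\label{map}
\end{equation}
where $s$ and $v$ are taken at $y$. The second equation fixes $B(x)$, because
$\ell^2\propto g^2B^{d-6}$. For the gauge field we set, with
$y^t=x+t(y-x)$,
\begin{equation}
\A_\mu(x)=\bA_\mu(x)+\int_0^1\dd t\,(y-x)_\nu\,\bar F_{\nu\rho}(y^t)\,
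\frac{\partial y^t_\rho}{\partial x_\mu}.
\label{mapA}
\end{equation}
Then $\A_\mu(x)\dd x_\mu$ and $\bA_\mu(y)\dd y_\mu$ differ by an exact form.
This is the map of \cite{BIK}, with the coupling dependent length $\ell$ as
the AdS radial coordinate. Taylor expansion gives $\A=\bA+g^2\Phi[\bA]$, where
$\Phi$ is a local, $U(1)$ invariant series that starts at two derivatives. In
particular the map is invertible.

Under the classical SCT of the barred fields, the point $(x,\ell)$ moves by
\begin{equation}
\delta x_\mu=2\ep\cd x\,x_\mu-\ep_\mu(x^2+\ell^2),\qquad
\delta\ell=2\ep\cd x\,\ell .
\label{AdS}
\end{equation}
It is enough to check this at $y=0$. Indeed, (\ref{map}) commutes with
translations, rotations and dilatations, and moving the origin changes $\zeta$
and (\ref{AdS}) by the same combination of these. At $y=0$ the only variation
is $\delta v=\ep$, which gives
\begin{equation}
\delta x_\mu=-\frac{s^2\ep_\mu}{1+s^2v^2}
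+\frac{2s^4(\ep\cd v)\,v_\mu}{(1+s^2v^2)^2},\qquad
\delta\ell=-\frac{2s^3\,\ep\cd v}{(1+s^2v^2)^2}.
\end{equation}
This is (\ref{AdS}), since $x^2+\ell^2=s^2/(1+s^2v^2)$ at $y=0$.

The direction $B_m/B$ and the one-form $\A_\mu\dd x_\mu$ are carried along
with the point. At fixed $x$ we thus have $\dQ=\ell^2\ep\cd\partial$ on $\ell$
and on $B_m/B$, and $\dQ\A_\mu=\ell^2\ep_\nu F_{\nu\mu}$ up to a gauge
transformation. Using $(6-d)\ln B=\ln g^2-2\ln\ell+{\rm const}$, we find
(\ref{exact}).

\medskip\noindent{\em A gauge that produces the redefinition.}
Define the order of a local term as its number of derivatives plus its power of
$g^2$, counting $F$, $v$ and $\eta$ as one derivative each. Let $h_M[\bA]$ be a
$U(1)$ invariant series of order at least one. Consider the path of gauges
\begin{equation}
\hA_t=\bA+th,\qquad u_t=u_0+t(\eta-u_0),\qquad 0\le t\le1,
\end{equation}
and let $\A_t$ solve
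\begin{equation}
\frac{\dd\A_t}{\dd t}=\M_t\,h-\T_t\,(\eta-u_0),\qquad \A_{t=0}=\bA,
\label{flow}
\end{equation}
where $\M_t$ and $\T_t$ are evaluated at $(\A_t;\hA_t,u_t)$. The right hand
side has a factor $g^2$, so iteration gives a unique local solution. By
(\ref{idII}), $\Gamma$ is constant along the path:
\begin{equation}
\Gamma[\A_{t=1};\bA+h,\eta]=\bar\Gamma[\bA].
\label{constant}
\end{equation}

Write $\A_{t=1}-\bA=\kappa\,(h+R[h])$, with $\kappa$ evaluated at $\bar B$ and
\begin{equation}
R[h]=\int_0^1\dd t\,\Bigl[(\kappa^{-1}\M_t-1)\,h
-\kappa^{-1}\T_t\,(\eta-u_0)\Bigr].
\end{equation}
By (\ref{leading}), $\kappa^{-1}\M_t-1$ raises the order by at least one, and
$\kappa^{-1}\T_t$ does not lower it. So $R[h]$ has order at least one. If $h$
is changed at order $n$, these two operators change at order $n$ or higher, and
they act on quantities of order at least one. Hence $R[h]$ changes only at
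order $n+1$ or higher. The equation
\begin{equation}
h=\kappa^{-1}g^2\Phi[\bA]-R[h]
\label{recursion}
\end{equation}
therefore has a unique solution, which is found by iteration. For this
solution $\A_{t=1}=\bA+g^2\Phi=\A$.

Finally set $f=\A-\bA-h$, and express it in terms of $\A$ by inverting
(\ref{map}) and (\ref{mapA}). By (\ref{constant}), the effective action in the
gauge (\ref{newgauge}) is $\bar\Gamma[\bA[\A]]$. The first two steps show that
it is invariant under (\ref{exact}). This completes the derivation.

\medskip
We add three comments. First, the last step works for any local, $U(1)$
invariant $\Phi$ of order at least one. It is thus a converse to the statement
in \cite{HM,KM2} that a change of gauge induces a field redefinition. For
$p=3$, $\kappa$ has an ultraviolet pole and $\kappa^{-1}$ is of order $4-d$. The
terms in $f$ that vanish at $d=4$ must then be kept until the loop integrals
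are done.

Second, only the transformation law of $v$ was used. For $p\ne3$ one may take
$v=\eta/(2d-8)$ instead of (\ref{v}). Then $\eta-u_0=-4v$, and to first order
in $\eta$ eq.\ (\ref{recursion}) reads $\M h+4\T v=\ell^2vF$. The resulting
$f=\ell^2vF-h$ is exactly (\ref{f}).

Third, this choice of $v$ shows how much the symmetry can determine when
$p\ne3$. Take any local, Poincar\'e and $U(1)$ invariant action for $\bA$ at
constant coupling that obeys dimensional analysis. Put $e=g^{-2/(4-d)}$, and
write this action at unit coupling on the metric $e^{-2}\delta_{\mu\nu}$, with
scalars $e\bar B_m$. The result is invariant under (\ref{classical}), which
acts on these variables as a diffeomorphism. Expressed through $\A$, it is
invariant under (\ref{exact}), and at constant coupling it is the action we
began with. So for $p\ne3$ even the exact isometry places no further
restriction on the action at constant coupling. The derivation of the
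Born-Infeld action in \cite{JKY0} depends also on its ansatz, which has no
terms with $\eta$ or with second derivatives.

\section{The Hata-Moriyama gauge at two loops}

We now evaluate (\ref{HMexact}) at two loops and first order in derivatives.
Split $\ep F$ into its scalar components orthogonal to $B_m$, its scalar
component along $B_m$, and its world-volume components. We label these
$\perp$, $\parallel$ and $A$. The result is
\begin{equation}
\dQ_{\rm HM}\A=\ell^2\sum_{i=\perp,\parallel,A}
\bigl(1-c_i\lambda+O(\lambda^2)\bigr)(\ep F)^{i},\qquad
\lambda=\frac{g^2N_c\,\Gamma(3-d/2)}{(4\pi)^{d/2}B^{4-d}}=\frac{\ell^2B^2}8,
\label{twoloop}
\end{equation}
with
\begin{equation}
\begin{gathered}
c_\perp=\frac{9-2d}{(d-2)(5-d)},\qquad
c_\parallel=c_\perp-\frac{3d^2-8d+16}{3d(d-2)(4-d)},\\
c_A=\frac{(4-d)^2(6d-1)-4d}{3d(d-2)(4-d)(5-d)}.
\end{gathered}
\label{c}
\end{equation}
In the derivation we set $g=1$ and write $\D_M=iP_M$.

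\medskip\noindent{\em The graphs.}
Put $\rho=\Delta\J_Ma_M$ and $\rho'=\Delta\,\ep\cd a$. Expanding the inverse
operator in (\ref{Q}) gives
\begin{equation}
(j_MH,Q_M[\ep])=\Bigl\langle(\J_Ma_M,\rho')-(\D_R\rho,\,a_R\times\rho')
-\bigl(\D_R\rho\times a_R,\,\Delta\D_S(a_S\times\rho')\bigr)
+\cdots\Bigr\rangle_{\rm 1PI}.
\end{equation}
There are four two-loop contributions. The first term can contain the
self-energy of $a_M$ ($t_a$), and the second a cubic vertex ($t_b$). The third
has two 1PI contractions, the ghost self-energy ($t_c$) and the crossed graph
($t_d$).

The self-energy of $a_M$ follows from (\ref{idII}), which also holds for
non-abelian backgrounds. At one loop it gives
\begin{equation}
\Gamma_1[A;\hat A]=\Gamma_1[A;A]
+\bigl(S'_{\rm SYM}[A],\ \M(A-\hat A)+O((A-\hat A)^2)\bigr),
\label{BQI}
\end{equation}
a form of the background-quantum identity \cite{BP}. The first term on the
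right is
\begin{equation}
\Gamma_1[A;A]=\bigl(\half\Tr_{\bf10}-\Tr_{\bf1}-\tfrac14\Tr_{\bf16}\bigr)
\ln\bigl(-D^2-\Sigma_{MN}[D_M,D_N]\bigr),
\end{equation}
where $\Sigma$ is the $SO(10)$ generator. The terms with fewer than four
factors of $\Sigma$ cancel \cite{FT}: we have $5-1-4=0$, the index of the
${\bf16}$ is twice that of the ${\bf10}$, and $SO(10)$ has no symmetric cubic
invariant. Each $\Sigma$ comes with a field strength, so the second variation
of $\Gamma_1[A;A]$ is $O(F^2)$. This is the only place where the fermions enter.

To first order in derivatives the background is on shell, and the self-energy
is $S''\M+\M S''$. Here $S''$ is the Hessian of $S_{\rm SYM}$, and the one-loop
kernel $\M$ is symmetric. From $\G^{-1}_{MN}=S''_{MN}+P_MP_N$ and
$\G_{MN}P_N=P_M\Delta$ we get $\G S''=S''\G=\Pi$, where
$\Pi_{MN}=\delta_{MN}-P_M\Delta P_N$. The correction to the propagator is
therefore $-\Pi\M\G-\G\M\Pi$.

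All four contributions now have the form
\begin{equation}
\{X|Y|Z\}=\int\dd^dx\,\dd^dy\,f^{abc}f^{a'b'c'}
X^{aa'}(x,y)\,Y^{bb'}(x,y)\,Z^{cc'}(x,y),
\end{equation}
where $f^{abc}$ are the structure constants in an orthonormal basis. With
$W_{MN}=\J_M\Delta\ep_N$, they are
\begin{align}
t_a&=\{(\G W\Pi+\Pi W\G)_{RS}\,|\,\G_{RS}\,|\,\Delta\},\nonumber\\
t_b&=\{X_SP_T|Y_S|Z_T\}-\{X_S|Y_SP_T|Z_T\}
+\mbox{cyclic in }(X,Y,Z),\nonumber\\
t_c&=-\{P_R\Delta\J_M\G_{MN}\ep_N\Delta\,|\,\G_{RS}\,|\,\Delta P_S\},
\nonumber\\
t_d&=\{P_R\Delta\J_M\G_{MS}\,|\,\G_{RN}\ep_N\Delta\,|\,\Delta P_S\}.
\label{graphs}
\end{align}
In $t_b$ the lines are $X_S=P_R\Delta\J_M\G_{MS}$, $Y_S=\Delta\ep_N\G_{NS}$ and
$Z_S=\G_{RS}$, with $R$ summed.

\medskip\noindent{\em The derivative expansion.}
We replace each operator by its Weyl symbol, using the rules of appendix A.
Line $i$ has charge $e_i$ under $H$, ten-dimensional momentum
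$P_i=(q_i,-e_iB_m)$ and propagator $\Delta_i=1/P_i^2$, with $\sum_iP_i=0$.
Line 1 contains $\J$ and must be charged.

Each ordering of the charges $(1,-1,0)$ has colour weight $NN_c$, because
$\sum|f^{abc}|^2e_1^2=2N_c\cdot2N$ is shared among four orderings. Reversing
all charges cancels the terms without derivatives and doubles those with one.
We may thus supply a factor $2NN_c$, set $e_1=1$, and add two cases:
\begin{equation}
{\rm I}:\ (e_2,e_3)=(-1,0),\qquad {\rm II}:\ (e_2,e_3)=(0,-1).
\end{equation}

Let $\phi=-iF$ and $J=-ij$, and let $k_\mu=-i\partial_\mu$ act on $J$. Define
\begin{equation}
U=\ep\phi J,\qquad \omega_{ij}=(\ep\phi P_i)(J\cd P_j),\qquad
\sigma_{ij}=(\ep\cd P_i)(P_j\phi J),
\end{equation}
where $X\phi Y=X_M\phi_{MN}Y_N$. First-order terms proportional to $J\cd\ep$
or $k\cd J$ vanish on angular integration. The same integration makes
$\omega_{ij}$ and $\sigma_{ij}$ symmetric. We use both facts below.

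The integrand of $t_b$ is $\Delta_1^2\Delta_2^2\Delta_3$ times the cubic vertex
$(X\cd Y)\,(P_1-P_2)\cd Z+{\rm cyclic}$, evaluated with
\begin{gather}
X=J+2\Delta_1J\phi,\qquad Y=\ep+2e_2\Delta_2\,\ep\phi,\qquad
Z=P_1+2(\Delta_1-e_3\Delta_3)\phi P_1+\half k,\nonumber\\
\delta P_1=-2\Delta_1\phi P_1-\half k,\qquad
\delta P_2=-2e_2\Delta_2\phi P_2,\qquad
\delta P_3=-e_3\Delta_3\phi P_3 .
\end{gather}
The second line gives the shifts of the momenta that appear explicitly in the
vertex. The contraction of $P_R$ with $P_T$ on line 1 adds $-U/2$. Expanding
this and the other graphs to first order, we find the integrands
\begin{align}
t_a:\quad&\Delta_1^3\Delta_2\Delta_3\bigl[5U-4\Delta_1(\omega_{11}+\sigma_{11})
-2\Delta_1(k\cd P_1)(\ep\cd P_1)(J\cd P_1)\bigr]\nonumber\\
&\quad+2e_2\Delta_1^2\Delta_2^2\Delta_3
\bigl[\Delta_1(\omega_{11}+\sigma_{11})-2U\bigr],\nonumber\\
t_b:\quad&\Delta_1^2\Delta_2^2\Delta_3\Bigl[
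\bigl(2(e_2\Delta_2-\Delta_1)\,P_1\cd(P_1-P_2)-\half\bigr)U
+\Delta_1(6\sigma_{11}-4\omega_{13})\nonumber\\
&\quad-2e_2\Delta_2(\sigma_{11}+\sigma_{13}+2\omega_{11}+\omega_{13})
\nonumber\\
&\quad+e_3\Delta_3(\sigma_{13}-2\sigma_{11}+2\omega_{11}+3\omega_{13})
-(k\cd\ep)(J\cd P_3)\Bigr],\nonumber\\
t_c:\quad&2\Delta_1^4\Delta_2\Delta_3\,(P_1\cd P_3)\,U,\nonumber\\
t_d:\quad&\Delta_1^2\Delta_2^2\Delta_3\bigl[2(\Delta_1-e_2\Delta_2)\omega_{13}
-(2\Delta_1-e_3\Delta_3)\sigma_{13}+\half(k\cd\ep)(J\cd P_3)\bigr].
\label{integrands}
\end{align}

Take $j$ along one of the three types of direction. Angular integration, and an
integration by parts for the terms with $k$, give the replacements
\begin{equation}
\begin{array}{c|ccc}
&\perp&\parallel&A\\ \hline
\sigma_{ij}&U\,q_i\cd q_j/d&U\,q_i\cd q_j/d&U\,q_i\cd q_j/d\\
\omega_{ij}&0&U\,e_ie_jB^2&U\,q_i\cd q_j/d\\
B^n(k\cd\ep)(J\cd P_i)&U\,e_iB^n&(n+1)\,U\,e_iB^n&0
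\end{array}
\label{table}
\end{equation}
In $t_a$ we first replace $(k\cd P_1)(\ep\cd P_1)$ by $(k\cd\ep)\,q_1^2/d$.
Dimensional analysis gives $n=2d-10$ for the two-loop integrals.

\medskip\noindent{\em The integrals.}
Set $B=1$. The numerators are removed by
\begin{gather}
q_i\cd q_j=P_i\cd P_j-e_ie_j,\qquad
2P_1\cd P_3=\Delta_2^{-1}-\Delta_1^{-1}-\Delta_3^{-1},\nonumber\\
2P_1\cd(P_1-P_2)=3\Delta_1^{-1}+\Delta_2^{-1}-\Delta_3^{-1}.
\end{gather}
In units of $(2I_3)^2$, the integral of $\Delta_1^l\Delta_2^m\Delta_3^n$ is
$K_{lmn}$ in case I and $K_{lnm}$ in case II, with $K$ given in appendix A. The
one-loop value of $(j_MH,Q_M[\ep])$ is $-4N\int\dd^dx\,I_3U$. So in these units
the coefficient of $U$, summed over both cases, contributes directly to $c_i$.
The term $4\M\T\ep$ in (\ref{HMexact}) contributes a further $-4K_{320}$.

Let $C_U$ collect this term and those with an explicit $U$ in
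(\ref{integrands}). Let $C_\sigma$ and $C_\omega$ collect the terms with
$\sigma$ and $\omega$, and $C_k$ those with $k$ in the $\perp$ direction. With
$\alpha=2-d/2$, $\Lambda=\alpha(1-\alpha)(1+2\alpha)$ and
$K'=2K_{312}+K_{222}$, we find
\begin{align}
C_U&=3K_{311}-\half K_{221}-2K_{320}-\tfrac72K_{212}
=\frac{9+8\alpha^2}{4\Lambda},\nonumber\\
d\,C_\sigma&=-9K_{311}+8K_{411}+5K_{221}-6K_{321}+11K_{212}-4K'
=-\frac{20-19\alpha+5\alpha^2}{3\Lambda},\nonumber\\
C_k&=-\frac4d\,(K_{311}-K_{411})+\half K_{212}
=-\frac1\Lambda\Bigl(\frac{4+\alpha-2\alpha^2}{3d}+\frac14\Bigr),\nonumber\\
C_\omega^\parallel&=-8K_{411}+2K_{321}+K'
=-\frac{(1+2\alpha)(11+\alpha)}{6\Lambda},\nonumber\\
d\,C_\omega^A&=-8K_{311}+8K_{411}-\half K_{221}-2K_{321}-K_{320}+2K_{212}-K'
\nonumber\\
&=-\frac{22+7\alpha-8\alpha^2}{6\Lambda}.
\end{align}
By (\ref{table}),
\begin{equation}
c_\perp=C_U+C_\sigma+C_k,\qquad
c_\parallel=c_\perp+C_\omega^\parallel+(2d-10)C_k,\qquad
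c_A=C_U+C_\sigma+C_\omega^A .
\end{equation}
For example, $\Lambda c_\perp=\alpha(1+4\alpha)/2$. Written in terms of $d$,
these are (\ref{c}).

\medskip\noindent{\em Two checks.}
In case II, the graphs $t_b$ and $t_d$ contain the square of a massless
propagator. Its coefficient at $P_2=0$ is the one-loop integral of
\begin{equation}
\Delta_1^3\bigl[-\tfrac52U+\Delta_1(12\sigma_{11}+3\omega_{11})
+\half(k\cd\ep)(J\cd P_1)\bigr].
\end{equation}
Use (\ref{table}) with $n=d-6$, together with $\int\Delta_1^4q_1^2/d=I_3/6$
and $B^2I_4=(6-d)I_3/6$. In units of $I_3U$ the integral is
$-\frac52+2+\frac12$ in the directions $\perp$ and $A$, and
$-\frac52+2+\frac{6-d}2+\frac{d-5}2$ in the direction $\parallel$. All three
vanish. The leading infrared singularity thus cancels for every $d$, and the
poles of (\ref{c}) at $d=4$ are ultraviolet.

These poles can be predicted from one-loop quantities. At $d=4$ neither $g$
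nor the background is renormalized, but the gauge parameter is. By (\ref{BQI})
the transverse propagator is multiplied by $1-2\kappa$, where
$\kappa=2\lambda/\alpha$. The bare Feynman gauge therefore has the
renormalized gauge parameter $\xi=1+4\lambda/\alpha$. Adding
$(\xi-1)P_M\Delta^2P_N$ to $\G_{MN}$ changes the one-loop integrand
$-2\Delta_1^3U$ by
\begin{equation}
-(\xi-1)\bigl[\Delta_1^4(\omega_{11}+3\sigma_{11})-\half\Delta_1^3U\bigr].
\end{equation}
At $d=4$ the relative change is $(\xi-1)$ times $0$, $\frac16$, $\frac1{12}$ in
the three directions. Hence $c_\perp$, $c_\parallel$, $c_A$ must have the poles
$0$, $-2/(3\alpha)$, $-1/(3\alpha)$. All three agree with (\ref{c}).

\medskip\noindent{\em Consequences.}
For the Matrix model, $\lambda=3g^2N_c/(8B^3)$, $c_\perp=-7/4$ and
$c_\parallel-c_\perp=11/9$. The SCT in the HM gauge is
\begin{equation}
\dQ_{\rm HM}B_m=\frac{3g^2N_c\,\ep}{B^5}\biggl[\dot B_m+\frac{g^2N_c}{B^3}
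\Bigl(\frac{21}{32}\dot B_m-\frac{11}{24}\frac{\dot B\cd B}{B^2}B_m\Bigr)
+\cdots\biggr].
\end{equation}
For general $p<3$, inserting (\ref{twoloop}) and $\kappa=4\lambda/(4-d)$ into
(\ref{f}) gives $f=(\lambda/B^2)\sum_ic_i(\eta F)^i+\cdots$. In the Matrix
model the new term in the gauge function is therefore
\begin{equation}
f_m=-\frac{g^2N_c\,\eta}{B^5}
\Bigl(\frac{21}{32}\dot B_m-\frac{11}{24}\frac{\dot B\cd B}{B^2}B_m\Bigr)
+\cdots,
\label{fexplicit}
\end{equation}
up to terms with more derivatives or more powers of $g^2$. For $p=2$ and $p=3$
we have $c_\perp=3/2$ and $1/2$. For $p=1$ the coefficients have a pole, from
the logarithmic infrared divergence of a massless propagator in two dimensions.

The correction cannot be discarded as a separate symmetry. For that it would
have to leave the tree action invariant. Take fields that depend only on the
coordinate along $\ep$. The correction is then
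$\delta B_m=C_{mn}(B)\dot B_n$, with $C_{mn}$ symmetric and homogeneous of
degree $2d-10<0$. The tree action varies by a multiple of
$\int\partial_lC_{mn}\dot B_l\dot B_m\dot B_n$. An integrand cubic in the
velocities and free of accelerations is a total derivative only if it vanishes.
In that case $C_{mn}\dot B_m\dot B_n$ would be constant along straight lines.
It tends to zero at infinity, so we would have $C_{mn}=0$, contrary to
$c_\perp\ne0$. Thus {\em the effective action in the HM gauge is not invariant
under the isometry (\ref{isometry}) at two loops.}

At $p=3$ the HM gauge is the 't Hooft background gauge of \cite{KM1,KMT}, so
the one-loop exactness stated in \cite{KMT} does not hold off shell in that
gauge. There is no conflict with the non-renormalization of the four-derivative
terms \cite{DS}. That theorem holds up to field redefinitions, and by section 4
a field redefinition removes the correction.

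\section{Conclusions and further directions}

The agreement between the quantum SCT and the near-horizon isometry found in
\cite{HM} fails at two loops. One further term in the gauge function restores
it, to all orders in loops and derivatives. For $p<3$ this term is given by
(\ref{f}) through two Green's functions of the usual background gauge, and we
have evaluated its leading coefficient. For $p=3$ the recursion
(\ref{recursion}) gives a gauge with the exact Ward identity.

This does not prove that the effective action contains the Born-Infeld action.
Section 4 shows that for $p\ne3$ the symmetry alone cannot do so. Independent
information is needed on the terms that contain $\eta$ or accelerations, and
supersymmetry is the natural source of it. The supersymmetry transformations of
the effective action are also modified by the gauge fixing \cite{KaMu}. It
would be interesting to include fermionic backgrounds, and to ask whether a
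single gauge gives both symmetries their geometric form.

\appendix
\section{Useful formulas}

The Weyl symbol of an operator is defined by
\begin{equation}
X(x,y)=\int\frac{\dd^dq}{(2\pi)^d}\,e^{iq\cdot(x-y)}\,
X\Bigl(\frac{x+y}2,q\Bigr).
\end{equation}
Apart from the colour factor, $\{X|Y|Z\}$ is exactly the integral of the
product of the three symbols over the midpoint and over momenta that sum to
zero. The charges also sum to zero, so $\A_\mu$ can be absorbed by shifting the
momenta.

On a line of charge $e$ we have $[P_M,P_N]=-e\phi_{MN}$ and $[P_M,J]=k_MJ$. To
first order in derivatives, the symbol of a product is the product of the
symbols plus one contraction for each pair of factors. The contraction is half
the commutator:
\begin{equation}
\begin{gathered}
\langle P_M,P_N\rangle=-\half e\,\phi_{MN},\qquad
\langle P_M,\Delta\rangle=e\,(\phi P)_M\Delta^2,\qquad
\langle\Delta,\Delta\rangle=0,\\
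\langle P_M,J\rangle=\half k_MJ,\qquad
\langle\Delta,J\rangle=-(k\cd P)\Delta^2J .
\end{gathered}
\end{equation}
It changes sign when the two factors are exchanged. By (\ref{prop}), the symbol
of $\G_{MN}$ is $\Delta\delta_{MN}+2e\Delta^2\phi_{MN}$.

The two-loop integrals are standard. Combining the two massive lines with a
Feynman parameter gives, at $B=1$,
\begin{align}
(2I_3)^2K_{lmn}&=\int\frac{\dd^dq\,\dd^dq'}{(2\pi)^{2d}}\,
\frac1{(q^2+1)^l\,(q'^2+1)^m\,[(q+q')^2]^n}\nonumber\\
&=\frac{\Gamma(\frac d2-n)\,\Gamma(l+n-\frac d2)\,\Gamma(m+n-\frac d2)\,
\Gamma(l+m+n-d)}
{(4\pi)^d\,\Gamma(\frac d2)\,\Gamma(l)\,\Gamma(m)\,\Gamma(l+m+2n-d)} .
\end{align}
This is symmetric in $l$ and $m$, and it vanishes if either is zero. With
$\alpha$ and $\Lambda$ as in section 5,
\begin{gather}
\Lambda K_{311}=\frac{1+\alpha}2,\qquad
\Lambda K_{221}=\alpha,\qquad
\Lambda K_{212}=-\frac12,\qquad
\Lambda K_{320}=\frac{(1-\alpha)(1+2\alpha)}2,\nonumber\\
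\Lambda K_{411}=\frac{(2+\alpha)(1+2\alpha)}{12},\qquad
\Lambda K_{321}=\frac{\alpha(1+2\alpha)}4,\qquad
\Lambda K'=-\frac{1+2\alpha}2 .
\end{gather}

\section{Derivation of eq.\ (\ref{idII})}

The identity is of the type given in \cite{Nielsen,KM2}. We derive it to fix
the signs and to show that only 1PI graphs contribute. The backgrounds may be
non-abelian.

The BRST transformation is $\delta_{\rm B}A_M=D_Mc$,
$\delta_{\rm B}c=-\half c\times c$, $\delta_{\rm B}\bar c=b$ and
$\delta_{\rm B}b=0$. The total action is
$S=S_{\rm SYM}-\delta_{\rm B}(\bar c,G)$, whose ghost term is
$(\bar c,-\hat\D\cd Dc)$. Add the sources $(J_M,A_M)+(J_b,b)$ to $-S$. Let $W$
be the logarithm of the partition function, and let $\Gamma$ be its Legendre
transform at $\langle b\rangle=0$.

A field independent term in $G$ only shifts $J_b$, and so it does not change
$\Gamma$. We may therefore write $G$ in terms of $a=A-\langle A\rangle$, as in
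(\ref{family}). The equation of motion of $b$ then gives $J_b=0$, so $\Gamma$
is the usual sum of 1PI vacuum graphs.

For any Grassmann odd ${\cal O}$, BRST invariance gives
\begin{equation}
\langle\delta_{\rm B}{\cal O}\rangle=\langle{\cal O}\,(J_M,D_Mc)\rangle .
\label{BRST}
\end{equation}
Let $\delta G=V_Na_N$. Taking ${\cal O}=(\bar c,V_Na_N)$, we obtain
\begin{equation}
\delta\Gamma=-\delta W=-\langle\delta_{\rm B}{\cal O}\rangle
=\bigl\langle(J_M,D_Mc)\,(\bar c,V_Na_N)\bigr\rangle .
\end{equation}
There are no tadpoles, since $\langle a\rangle=\langle b\rangle=0$. In a
reducible graph the two insertions are therefore separated by cutting a single
line, which must be a ghost line. Cut the line of this kind that is nearest to
${\cal O}$. The sum of the reducible graphs then contains the factor
$\langle(J_M,D_Mc)\,\bar c(y)\rangle$. By (\ref{BRST}) with
${\cal O}=\bar c(y)$, this factor is $-\langle b(y)\rangle=0$.

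Only the part $a_M\times c$ of $D_Mc$ can appear in a 1PI graph. Integrating
out the ghosts and using $J_M=\delta\Gamma/\delta A_M$, we find
\begin{equation}
\delta\Gamma=\Bigl(\frac{\delta\Gamma}{\delta A_M},\,Q_M[V]\Bigr).
\end{equation}
For the family (\ref{family}), $V_N=\delta u_N-\delta\hA_NH\times{}$, and the
unbroken $SU(N)$ makes $Q_M[V]$ proportional to $H$. The change of $\Gamma$ is
thus cancelled by $\delta\A_MH=-Q_M[V]$, which is (\ref{idII}).

\begin{thebibliography}{99}
\bibitem{BFSS}
T.~Banks, W.~Fischler, S.~H.~Shenker and L.~Susskind,
Phys.\ Rev.\ D55 (1997) 5112, hep-th/9610043.
\bibitem{BBPT}
K.~Becker, M.~Becker, J.~Polchinski and A.~Tseytlin,
Phys.\ Rev.\ D56 (1997) 3174, hep-th/9706072.
\bibitem{OY}
Y.~Okawa and T.~Yoneya, Nucl.\ Phys.\ B538 (1999) 67, hep-th/9806108.
\bibitem{Malda}
J.~M.~Maldacena, Adv.\ Theor.\ Math.\ Phys.\ 2 (1998) 231, hep-th/9711200.
\bibitem{JKY3}
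A.~Jevicki, Y.~Kazama and T.~Yoneya,
Phys.\ Rev.\ Lett.\ 81 (1998) 5072, hep-th/9808039.
\bibitem{FP}
E.~S.~Fradkin and M.~Ya.~Palchik, Phys.\ Lett.\ B147 (1984) 86.
\bibitem{JY}
A.~Jevicki and T.~Yoneya, Nucl.\ Phys.\ B535 (1998) 335, hep-th/9805069.
\bibitem{JKY0}
A.~Jevicki, Y.~Kazama and T.~Yoneya,
Phys.\ Rev.\ D59 (1999) 066001, hep-th/9810146.
\bibitem{HM}
H.~Hata and S.~Moriyama, ``Conformal Symmetry and A New Gauge in the Matrix
Model'', Phys.\ Rev.\ D60 (1999) 126006, hep-th/9904042.
\bibitem{KM1}
S.~M.~Kuzenko and I.~N.~McArthur, ``Quantum metamorphosis of conformal symmetry
in ${\cal N}=4$ super Yang-Mills theory'', hep-th/0203236.
\bibitem{KM2}
S.~M.~Kuzenko and I.~N.~McArthur, ``On quantum deformation of conformal
symmetry: Gauge dependence via field redefinitions'', hep-th/0206234.
\bibitem{KMT}
S.~M.~Kuzenko, I.~N.~McArthur and S.~Theisen, ``Low energy dynamics from
deformed conformal symmetry in quantum 4D ${\cal N}=2$ SCFTs'', hep-th/0210007.
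\bibitem{BIK}
S.~Bellucci, E.~Ivanov and S.~Krivonos, ``AdS/CFT Equivalence Transformation'',
hep-th/0206126.
\bibitem{Nielsen}
N.~K.~Nielsen, Nucl.\ Phys.\ B101 (1975) 173.
\bibitem{KaMu}
Y.~Kazama and T.~Muramatsu, Nucl.\ Phys.\ B584 (2000) 171, hep-th/0003161.
\bibitem{BP}
D.~Binosi and J.~Papavassiliou, Phys.\ Rept.\ 479 (2009) 1, arXiv:0909.2536.
\bibitem{FT}
E.~S.~Fradkin and A.~A.~Tseytlin, Nucl.\ Phys.\ B227 (1983) 252.
\bibitem{DS}
M.~Dine and N.~Seiberg, Phys.\ Lett.\ B409 (1997) 239, hep-th/9705057.
\end{thebibliography}
\end{document}
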